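# Mimetic-$f(Q)$ gravity: stable cosmic reconstruction and the energy of perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimetic-$f(Q)$ gravity can reproduce any expansion history, but the background energy conditions cannot show whether the resulting model is stable. We carry out the reconstruction for all three spatially flat connections and derive their exact linear scalar equations. When $f_Q$ evolves and the total enthalpy is positive, the energy of short waves is unbounded below, with one possible exception: the second connection, with its free function obeying an Abel equation. The models previously reconstructed on the coincident connection therefore contain a ghost or a gradient instability. We prove that the Abel equation has a suitable solution for a class of histories that includes flat $\Lambda$CDM and the hybrid expansion law with $A\ge 2/3$. From any chosen initial time onwards, the resulting nonlinear models have positive mimetic density, luminal gravitons and one extra scalar with positive energy and $0<c_s^2<1$. The results are linear and do not remove the known strong coupling of $f(Q)$ theories.

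## I. Introduction

The unknown nature of the dark sector has motivated many extensions of general relativity (GR). In $f(Q)$ gravity, the Lagrangian is a function of the nonmetricity scalar of a flat, torsion-free connection [1]. In mimetic gravity, a scalar with unit timelike gradient supplies dark matter, and its potential supplies dark energy [2]. Kaczmarek [3] combined the two, reconstructed the hybrid expansion law [4] on the coincident connection, and argued for viability from the effective energy conditions. Nojiri and Odintsov [5] extended the reconstruction to any scale factor on the same branch.

A flat FLRW metric admits three families of symmetric connections [6], and non-mimetic backgrounds have been reconstructed on the other two as well [7]. The main difficulty lies in the perturbations. Two extra scalars propagate on the coincident branch [8]. With a canonical scalar as matter, one branch has seven gravitational modes including a ghost, while the other two have fewer modes and are strongly coupled [9–12]. Reference [10] concluded that the ghost can be avoided in the linear spectrum of those two branches. We know of no corresponding analysis of the mimetic theory, and of no reconstruction with evolving $f_Q$ that has been shown to be free of both ghosts and gradient instabilities.

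Here we find a necessary condition for such a reconstruction and construct models that satisfy it. The negative energy we encounter is of Ostrogradsky type, and the idea of removing it by a degeneracy is familiar from scalar-tensor theories [13]. The new elements are the degeneracy condition for $f(Q)$ cosmology, its necessity among all flat connections, and the global existence of linearly stable solutions.

Section II sets out the framework and Section III the reconstruction. Section IV derives the perturbation equations and the two main results. Section V concludes, and the Appendix contains two technical arguments.

## II. Mimetic-$f(Q)$ framework

We use signature $(-+++)$ and $8\pi G=1$. Let $\Gamma$ be flat and torsion-free, and let $D_\mu$, $R_{\mu\nu}$ and $G_{\mu\nu}$ refer to the Levi-Civita connection. With $C^\alpha{}_{\mu\nu}=\{^{\;\alpha}_{\mu\nu}\}-\Gamma^\alpha{}_{\mu\nu}$ and $C_\mu=C^\alpha{}_{\mu\alpha}$,

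$$Q=g^{\mu\nu}\big(C^\alpha{}_{\mu\nu}C_\alpha-C^\alpha{}_{\mu\beta}C^\beta{}_{\nu\alpha}\big),\qquad R=-Q+D_\alpha\big(g^{\mu\nu}C^\alpha{}_{\mu\nu}-C^\alpha\big).\tag{1}$$

The action is that of [3], up to signs and the normalisation of the potential:

$$S=\int d^4x\sqrt{-g}\,\Big[-\tfrac12f(Q)-\tfrac12\eta\,(\partial_\mu\phi\,\partial^\mu\phi+1)-U(\phi)+\mathcal L_m\Big].\tag{2}$$

Ordinary matter is a perfect fluid with $p=w\rho$ and constant $0\le w\le1$, and may be absent. Writing $F=f_Q$ and $V=(f-QF)/2$, the metric equation is

$$FR_{\mu\nu}+C^\alpha{}_{\mu\nu}\partial_\alpha F-C_{(\mu}\partial_{\nu)}F=Vg_{\mu\nu}+T_{\mu\nu}-\tfrac12g_{\mu\nu}T.\tag{3}$$

Here $T_{\mu\nu}$ includes the mimetic part $\eta\,\partial_\mu\phi\,\partial_\nu\phi-Ug_{\mu\nu}$, which is separately conserved. By diffeomorphism invariance, the connection equation follows from (3) and the matter equations.

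For a flat FLRW metric, $\phi=t$ and the symmetric connections are [6]

$$\Gamma^0{}_{00}=c+\gamma,\qquad\Gamma^0{}_{ij}=\beta a^2\delta_{ij},\qquad\Gamma^i{}_{0j}=\gamma\delta^i_j,$$
$$\dot\gamma=c\gamma,\qquad\dot\beta=-(2H+c)\beta,\qquad\beta\gamma=0.\tag{4}$$

Connection I has $\beta=\gamma=0$ and arbitrary $c(t)$, and is the one used in [3,5]. Connection II has $\gamma\neq0$, and connection III has $\beta\ne0$. We abbreviate

$$u=\dot F,\qquad\varepsilon=u/F,\qquad r=a^3u,\qquad M=\dot r/r,$$
$$d=\gamma-\beta,\qquad b=3H+c-\gamma-\beta,\qquad\varrho=\eta+\rho+p.$$

Thus $\varrho$ is the total enthalpy. Equations (1) and (3) give

$$Q=6H^2-3a^{-3}\big[a^3(\beta+\gamma)\big]^{\displaystyle\cdot},\tag{5}$$
$$3FH^2+\tfrac32ud=V+U+\eta+\rho,\qquad-2F\dot H-u(2H-3\gamma+\beta)=\varrho.\tag{6}$$

Given these, conservation of the total energy is equivalent to

$$(rd)^{\displaystyle\cdot}=c\,rd.\tag{7}$$

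This is empty on connection I. On connection II it says that $r$ is constant, so $M=0$.

## III. Reconstruction of the hybrid expansion law

The hybrid law [4] is

$$a=a_0(t/t_0)^Ae^{B(t/t_0-1)},\qquad H=A/t+B/t_0,\qquad A>0,\ B\ge0.$$

We treat it as a member of a larger class. Let $s=-\dot H/H^2$, and let a prime denote $d/d\ln a$. A smooth history on $[t_*,\infty)$ is called *admissible* if

$$H>0,\qquad 0<s\le\tfrac32,\qquad -s(3-2s)\le s'\le0.\tag{8}$$

The last condition says that the deceleration parameter does not increase and $a^3|\dot H|$ does not decrease.

For the hybrid law, $s=A/(A+Bt/t_0)^2$, and (8) holds exactly when $A+Bt_*/t_0\ge2/3$. Every $t_*>0$ is therefore allowed if $A\ge2/3$. For the values $A=B=1/2$ used in [3], the range is $t\ge t_0/3$, or redshift below about $1.4$. Flat $\Lambda$CDM without radiation has $s'=-s(3-2s)$ and is admissible for every $t_*>0$.

### A. Reconstruction for $\eta$ and $U$

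Once $F$ and the connection satisfy (5) and (7), Eq. (6) completes the model:

$$\eta=-2F\dot H-u(2H-3\gamma+\beta)-\rho-p,\qquad U(\phi)=\Big[3FH^2+\tfrac32ud-V-\eta-\rho\Big]_{t=\phi}.\tag{9}$$

Suppose $f$ is given, with $f_{QQ}\ne0$. On connection I, $Q=6H^2$ and (9) is the scheme of [3,5]. On connection II, integrating $\dot F=r/a^3$ determines $Q$, and (5) gives $a^3\gamma=\int a^3(2H^2-Q/3)\,dt$. On connection III, one solves (5) together with $a^5\beta^2\dot F=\text{const}$.

### B. Reconstruction for $f(Q)$ from the connection

On connection II we may instead choose $\gamma(t)$ and recover $f$. Section IV shows that positive energy requires the vanishing of

$$P_2=12H(\dot H+\varepsilon H)+18H(\dot\gamma+3H\gamma)-6\gamma^3.\tag{10}$$

With $x=\gamma/H$ and $\delta=\varepsilon/H$, the condition $P_2=0$ is the Abel equation

$$x'=\tfrac13x^3-(3-s)x+\tfrac23(s-\delta).\tag{11}$$

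For an admissible history, $(1/H)^{\displaystyle\cdot}\le3/2$, so $a^3$ grows at least like $t^2$. We can therefore solve (7) by

$$F=1+J\int_t^\infty\frac{d\tilde t}{a^3},\qquad r=-J<0.\tag{12}$$

Appendix B proves that, for all sufficiently small $J>0$, Eq. (11) has a bounded positive solution on $[t_*,\infty)$ along which

$$Q=H^2\big[6-x^3-2(s-\delta)\big]$$

satisfies $\dot Q>0$. Hence

$$f\big(Q(t)\big)=Q(t_*)+\int_{t_*}^tF\dot Q\,d\tilde t\tag{13}$$

defines a smooth function on the range of $Q$, with $f_Q>1$ and $f_{QQ}<0$. Together with (9), this is an exact solution of the field equations.

The same appendix gives $\delta=O(Js)$ uniformly in time, so

$$\eta=2|\dot H|\,[1+O(J)]-(\rho+p).$$

By (8), the ratio $(\rho+p)/|\dot H|$ does not increase. If $\rho+p<2|\dot H|$ at $t_*$, then $\eta>0$ at all later times for small $J$.

## IV. Dynamical properties

### A. Linear perturbations

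Assume that $H$, $F$ and $u$ are nonzero, and choose slices of constant $F$. For a scalar mode of wavenumber $k$, set $\kappa=k^2/a^2$ and

$$N=1+\alpha,\qquad N_i=-\partial_i\Sigma,\qquad h_{ij}=a^2(1+2\zeta)\delta_{ij}.$$

The extrinsic curvature has $\delta K=3\theta_u-\kappa\Sigma$, where $\theta_u=\dot\zeta-H\alpha$. The subscript $u$ marks quantities in this slicing.

A flat, torsion-free perturbation of $\Gamma$ is its Lie derivative along a vector, which we write as $(\pi,\partial_ie/k^2)$. With $\nu=\dot\pi+c\pi$ and $v=\dot e/\kappa$, the components we need are

$$\delta\Gamma^0{}_{00}=\dot\nu+\gamma\nu,\qquad\delta\Gamma^0{}_{0i}=\partial_i(\nu+\beta v),\qquad\delta\Gamma^0{}_{ij}=\partial_i\partial_j(\pi+2\beta e/\kappa)-\beta a^2\nu\delta_{ij},$$
$$\delta\Gamma^i{}_{0i}=3\gamma\nu-\kappa v,\qquad\delta\Gamma^\mu{}_{i\mu}=\partial_i(\nu+4\gamma\pi-e).$$

Equation (3) can be rearranged as

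$$FG_{\mu\nu}+\frac uN(K_{\mu\nu}-Kh_{\mu\nu})+Vg_{\mu\nu}=T_{\mu\nu}+X_{\mu\nu}.\tag{14}$$

If $n^\mu$ is the unit normal, the trace reverse of $X$ has components

$$\bar X_{ij}=u\Gamma^0{}_{ij},\qquad\bar X_{ni}=\tfrac u2\partial_iY_u,\qquad\bar X_{nn}=\frac u{N^2}\big[\kappa(v+\Sigma)-3\gamma(1+\nu)\big],$$
$$Y_u=3\zeta+e+\nu-\alpha-4\gamma\pi+2\beta(v+\Sigma).$$

Write $\delta T^0{}_i=\partial_i\delta q$. The $nn$, $ni$ and traceless parts of (14) are

$$\begin{aligned}2FH\delta K+2F\kappa\zeta&=\delta\rho_u+\tfrac u2\big[\kappa(v+\Sigma-\pi)-3\gamma(\nu-2\alpha)-3\beta(\nu+2\zeta)-2\beta e\big],\\2F\theta_u&=\delta q_u-\tfrac u2Y_u,\\(F\Sigma)^{\displaystyle\cdot}+F(H\Sigma-\alpha-\zeta)&=u(\pi+2\beta e/\kappa).\end{aligned}\tag{15}$$

By the Codazzi identity, the divergence of the left side of (14) has no spatial part. The remaining metric equation is therefore equivalent to momentum conservation for $X$:

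$$\dot Y_u+MY_u=\kappa(v+\Sigma-\pi)+(\beta-3\gamma)\nu+2\beta(\alpha+\zeta-e).\tag{16}$$

The slicing also requires $\delta Q=0$. By isotropy, at linear order $Q$ depends only on the three projections

$$C_1=\tfrac N3h^{ij}C^0{}_{ij},\qquad C_2=\tfrac13h^\alpha_\lambda n^\mu C^\lambda{}_{\mu\alpha},\qquad C_3=-Nn^\mu n^\nu C^0{}_{\mu\nu},$$

through $Q=3C_2(C_1+C_2)-3C_3(C_1-C_2)$. Their background values are $H-\beta$, $H-\gamma$ and $c+\gamma$, and

$$\begin{aligned}3\delta C_1&=\delta K+\kappa\pi+2\beta e+3\beta(\nu-\alpha+2\zeta),\\3\delta C_2&=\delta K+\kappa(v+\Sigma)-3\gamma(\nu-\alpha),\\\delta C_3&=(\nu-\alpha)^{\displaystyle\cdot}+\gamma(\nu-\alpha)-c\alpha.\end{aligned}$$

We now introduce the Newtonian-gauge variables

$$\Phi=\alpha-\dot\Sigma,\quad\Psi=H\Sigma-\zeta,\quad\varpi=\pi-\Sigma,\quad\delta q=\delta q_u+\varrho\Sigma,\quad\delta\rho=\delta\rho_u+3H\varrho\Sigma,$$

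and the combinations

$$\Delta=\delta\rho-3H\delta q,\qquad\theta=-\dot\Psi-H\Phi,\qquad\psi=\frac{4\Psi}{\varepsilon}+\frac{2\Delta}{u\kappa},$$
$$Y=Y_u+6d\Sigma,\qquad\ell=\nu-\alpha-c\Sigma,\qquad W=\ell+b\Sigma.$$

Using (4)–(7), the definitions, Eqs. (15) and (16), and the condition $\delta Q=0$ become

$$\Psi-\Phi=\varepsilon(\varpi+2\beta e/\kappa),\qquad2F\theta=\delta q-\tfrac u2\big[Y-4(H-\beta)\Sigma\big],\tag{17}$$

$$\dot\varpi=\ell+\Phi-c\varpi,\qquad e=Y-W-3d\Sigma+3\Psi+4\gamma\varpi-2\beta v,\tag{18}$$

$$\kappa v+3d\dot\Sigma=\kappa(\varpi-\psi)-3HY+6H(3\gamma-2\beta)\Sigma+3(\gamma+\beta)(\ell+c\Sigma)+2\beta e-3d\Phi-6\beta\Psi,\tag{19}$$

$$\dot Y=-\kappa\psi-(M+3H)Y+\big[6\gamma(3H+c)-2\beta(5H+c)\big]\Sigma+4\beta\ell-6d\Phi-8\beta\Psi,\tag{20}$$

$$(H-2\gamma-c)\big[3\theta+\kappa\varpi+2\beta e+3\beta(\ell-2\Psi)\big]+b\big[3\theta+\kappa v-3\gamma\ell\big]-3d\big[\dot\ell+\gamma\ell-c\Phi\big]+\dot Q\Sigma=0.\tag{21}$$

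Each matter component $I$, with enthalpy $\varrho_I$ and $\delta q_I=-\varrho_I\chi_I$, obeys

$$\dot{\delta\rho}_I+3H(\delta\rho_I+\delta p_I)=\varrho_I(3\dot\Psi-\kappa\chi_I),\qquad\dot{\delta q}_I+3H\delta q_I=-\delta p_I-\varrho_I\Phi.\tag{22}$$

For the mimetic field, $\chi=\delta\phi$ and $\delta p=-U_{,\phi}\chi$, and the constraint gives $\dot\chi=\Phi$. Summing (22) over components yields $\dot\Delta+3H\Delta=(\kappa-3\dot H)\delta q-3\varrho\theta$.

We now specialise to connections I and II, where $\beta=0$ and $\gamma M=0$. Differentiating the definition of $\psi$ and the second equation of (18), and using (17), (19) and (20), we find

$$\dot\psi=Y-4H\Sigma-(M-2H-\varepsilon)\psi+4H\varpi-\frac2{u\kappa}\big(\varepsilon\Delta+3\dot H\delta q+3\varrho\theta\big),\tag{23}$$

$$\dot W=-\kappa\varpi-MY+\gamma(\ell+\Phi)+3\dot\Psi.\tag{24}$$

Insert (24) into (21). Then $v$ and $\dot\Sigma$ occur only in the combination given by (19). Using also $Q=6H^2-3\gamma(b+\gamma)$, we obtain

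$$P_2\Sigma+\mathcal C=0,\qquad\mathcal C=\kappa(4H\varpi-b\psi)-3H(\varepsilon+b)Y-6\gamma^2W+\frac{6H}F\delta q,\tag{25}$$

with $P_2$ as in (10). We thus have an exact first-order system for $(\varpi,W,\psi,Y)$ and matter, in which $\Sigma$ appears algebraically.

The coefficients of $\Sigma$ in $\dot\varpi$, $\dot\psi$, $\dot Y$, $\dot W$ and $\dot{\delta q}$ are, respectively,

$$-b,\qquad-4H-\frac{6H\varrho}{F\kappa},\qquad6\gamma(b+\gamma),\qquad-\gamma b-3\varepsilon H,\qquad0.$$

Combining them with (6) gives an identity valid for every $k\neq0$:

$$\partial\dot{\mathcal C}/\partial\Sigma=-bP_2.\tag{26}$$

### B. Energy conditions

The effective fluid has $\rho_{\rm eff}=3H^2$ and $p_{\rm eff}=-2\dot H-3H^2$. Its null, weak and dominant conditions hold whenever $0\le s\le3$, and its strong condition fails whenever $s<1$. These statements involve only $a(t)$, so they cannot distinguish between reconstructions of the same history. We therefore compute the energy of the perturbations.

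Choose spatial coordinates in which $\Gamma$ is the pull-back of the background connection under $t\mapsto\tau=t+\pi$. In these coordinates $\delta\ln\sqrt h=L\equiv3\zeta+e$ and $\partial_iN^i=\kappa(v+\Sigma)$. By (1), the gravitational Lagrangian is, up to a total derivative,

$$\begin{aligned}&N\sqrt h\Big[\tfrac F2\big(K_{ij}K^{ij}-K^2+{}^{(3)}\!R\big)-V\Big]\\&+\tfrac u2\sqrt h\Big\{\frac{\partial_iN^i}N+3N\gamma g^{0\mu}\partial_\mu\tau-\frac N{\dot\tau}\big[g^{i\mu}\partial_i\partial_\mu\tau+(c-\gamma)g^{i\mu}\partial_i\tau\,\partial_\mu\tau+\beta a^2g^{ii}\big]\Big\},\end{aligned}$$

where $c$, $\gamma$ and $\beta a^2$ are evaluated at $\tau$. Apart from a multiple of $\pi$, the momentum of $\pi$ is

$$p_\pi=\tfrac r2\big[\kappa(v+\Sigma)+3d\alpha-6\beta(\nu-\alpha)-(3\gamma-\beta)L\big].$$

Adding the ADM and fluid terms gives the conserved symplectic form

$$\Omega=-2Fa^3(\delta K\wedge\zeta+\theta_u\wedge e)+p_\pi\wedge\pi+a^3\sum_I(\delta\rho_{I,u}+\varrho_IL)\wedge\chi_{I,u}.$$

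The first two equations of (15) reduce it to

$$\Omega=\tfrac r2\Big\{\kappa\,\varpi\wedge\psi+Y_u\wedge L+3\big[d(\nu-\alpha-L)-HY_u\big]\wedge\pi\Big\}+a^3\sum_I\delta\rho_I\wedge\chi_I.\tag{27}$$

For $\beta=0$, all terms containing $\Sigma$ cancel, and the braces equal

$$\kappa\,\varpi\wedge\psi+W\wedge Y+\big[(\gamma-3H)Y+6\gamma W\big]\wedge\varpi.$$

To take the short-wave limit, define

$$\mu=\frac b{4H},\qquad\lambda_0=\mu(\gamma-3H+6\gamma\mu),\qquad D=\varpi-\mu\psi,\qquad Z=W-\mu Y-\lambda_0\psi.$$

We count $Y$, $\Sigma$ and $\delta\rho_I$ as order $k$, both $\psi$ and $Z$ as order $1$, and $D$ as order $k^{-1}$. The potential $\chi_I$ has order $1$ for a fluid with $w>0$, and order $k^{-1}$ for dust and the mimetic field. This is a rescaling of variables and does not restrict the solutions.

A time derivative now raises the order by at most one. Writing $\simeq$ for equality up to lower orders, Eqs. (17)–(25) give

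$$\dot\psi\simeq Y-4H\Sigma,\qquad\dot Y\simeq-\kappa\psi,\qquad\dot D\simeq Z+\lambda_1\psi,\qquad\dot Z\simeq-\kappa D+\lambda_2Y-\sigma\Sigma,$$
$$\mathcal C\simeq4H\kappa D-\sigma Y,\tag{28}$$

where

$$\begin{aligned}\lambda_1&=\tfrac14\varepsilon-\dot\mu+\mu(M-2H-2\varepsilon-c-b)+\lambda_0,\\\lambda_2&=\tfrac34\varepsilon-\dot\mu-M+\mu(M+3H+\gamma)-\lambda_0,\\\sigma&=3H(\varepsilon+b)+6\gamma^2\mu.\end{aligned}$$

Matter does not enter (28), and the gravitational part of $\Omega$ becomes $\frac r2(\kappa D\wedge\psi+Z\wedge Y)$.

We define the *short-wave energy* $\mathcal E$ of a perturbation $\mathbf X$ as the order-$k^2$ part of $\frac12\Omega(\mathbf X,\dot{\mathbf X})$. This is the leading part of the quadratic Hamiltonian. It is unchanged by time-dependent redefinitions that respect the orders, since their time derivatives contribute only at lower order. Apart from the usual acoustic energy of the fluid,

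$$\mathcal E=\tfrac r4\big[2\kappa DY-2\kappa\psi Z-\lambda_1\kappa\psi^2-\lambda_2Y^2+P_2\Sigma^2\big].\tag{29}$$

If $P_2\ne0$, Eq. (25) fixes $\Sigma\simeq(\sigma Y-4H\kappa D)/P_2$, and $\psi,Y,D,Z$ are free initial data. The energy (29) is then linear in $Z$, so it is unbounded below. Appendix A finds the same linear dependence on connection III. On connection I, Eq. (6) gives $P_2=-6H\varrho/F$. We have established the following.

**Result 1.** *Consider a flat FLRW solution with $H$, $F$ and $\dot F$ nonzero on a time interval. The short-wave energy is unbounded below:*

- *on connection I, whenever $\varrho\neq0$;*
- *on connection II, whenever $P_2\neq0$;*
- *on connection III, on a dense open set of times.*

*If $\varrho>0$, the energy can therefore be bounded below throughout the interval only on connection II, with $\gamma$ obeying (11).*

The argument also holds without the mimetic field, so it covers ordinary $f(Q)$ gravity with a perfect fluid.

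On connection I, $\varrho=-2(FH)^{\displaystyle\cdot}$ vanishes identically only for $f=f_0+f_1\sqrt Q$. Every other model of [3,5] with evolving $f_Q$ has energy unbounded below. This includes the nonlinear power-law models tested against the energy conditions in [3].

For $\beta=0$, the form of the instability can be read from (28). A wave of frequency $\omega$, with $z=\omega^2/\kappa$, satisfies

$$P(z)\equiv P_2(1-z)^2-8H\sigma(1-z)+16H^2(\lambda_2+\lambda_1z)=0.$$

Equivalently, $P(z)=P_0(1-z)+P_1z-P_2z(1-z)$, where

$$\begin{aligned}P_0&=12H\dot H-16H^2\big[\dot\mu+M(1-\mu)\big]-6\gamma c(3H+c),\\P_1&=16H^2\big[(2\mu-1)(M-\varepsilon-b)-2\dot\mu\big].\end{aligned}\tag{30}$$

A negative or non-real root gives a growth rate proportional to $k$. At a positive root, the period average of (29) is $rz\,(dP/dz)\langle Y^2\rangle/(32H^2)$. If there are two distinct positive roots, their energies have opposite signs and one wave is a ghost.

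### C. Stability of the reconstructed models

Now let $P_2\equiv0$, so that (25) reads $\mathcal C=0$. By the exact identity (26), $\dot{\mathcal C}=0$ is a second constraint free of $\Sigma$. One canonical pair is therefore removed exactly, and not only at leading order in $k$.

For large $k$, the two constraints fix $D$ and $Z$:

$$4H\kappa D\simeq\sigma Y,\qquad4HZ\simeq-(4H\lambda_1+\sigma)\psi.$$

Since now $P_1-P_0=16H^2\lambda_1+8H\sigma$, the condition $\ddot{\mathcal C}=0$ reads

$$4H(P_1-P_0)\Sigma\simeq P_1Y.$$

If $P_1\ne P_0$, this determines $\Sigma$ and the chain of constraints ends. Equations (28) and (29) reduce to

$$\dot\psi\simeq c_s^2Y,\qquad\dot Y\simeq-\kappa\psi,\qquad c_s^2=\frac{P_0}{P_0-P_1},$$
$$\mathcal E=\frac r{64H^2}\big[(P_1-P_0)\kappa\psi^2-P_0Y^2\big].\tag{31}$$

The models of Section III B have $r<0$, and Appendix B proves that $P_0>0>P_1$ on $[t_*,\infty)$. Hence $\mathcal E$ is positive definite and $0<c_s^2<1$.

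Matter introduces no short-wave instability. For each pressureless component, $\dot\chi_I\simeq\varepsilon(\frac14-\mu)\psi$, and this source is removed by the shift $\chi_I\to\chi_I+\varepsilon(\frac14-\mu)Y/\kappa$. The leading system is then a direct sum of the oscillator (31), an acoustic oscillator if $w>0$, and a zero block. All remaining coefficients are bounded as $k\to\infty$. By Grönwall's inequality, the rescaled variables are bounded by a constant times their initial values on each compact time interval, uniformly for large $k$.

For $\beta=0$, the tensor $X_{\mu\nu}$ has no transverse vector or tensor part. Vector modes therefore do not propagate. Tensor modes obey $\ddot h+(3H+\varepsilon)\dot h+\kappa h=0$, with kinetic coefficient proportional to $F>0$. This proves our main result.

**Result 2.** *Let $a(t)$ satisfy (8) on $[t_*,\infty)$, and let $\rho+p<2|\dot H|$ at $t_*$. For every sufficiently small $J>0$, Eqs. (9) and (11)–(13) give a mimetic-$f(Q)$ model that realises $a(t)$ exactly, with $f_Q>0$, $f_{QQ}\ne0$ and $\eta>0$. At every $t\ge t_*$, its linear short-wave spectrum has no ghost and no gradient instability. Besides the mimetic and matter modes, the spectrum consists of two luminal gravitons and one scalar with $0<c_s^2<1$.*

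As an example, take $A=4/5$ and $B=0$. In the limit $J\to0$, Eq. (11) is solved by $\gamma=2H$. Then $P_0=\frac{45}4H^3$ and $P_1=-\frac92H^3$, so $c_s^2=5/7$.

## V. Summary and conclusions

We have extended mimetic-$f(Q)$ reconstruction to all spatially flat connections and tested the models by the energy of their perturbations. For evolving $f_Q$ and positive enthalpy, this test excludes connections I and III. On connection II, it replaces the free function $f$ by a solution of the first-order equation (11). For every admissible history, including $\Lambda$CDM and the hybrid law with $A\ge2/3$, that equation yields linearly stable models valid into the infinite future.

The positive result has three limitations. First, only three gravitational modes propagate linearly on these backgrounds, against seven found on connection III [9,10,12]. The strong coupling, and the ghost that [12] expects beyond linear order, are therefore not removed. Second, $P_2=0$ is a tuning of the background, and neighbouring solutions that violate it fall under Result 1. Third, condition (8) excludes a radiation era.

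Within the setting of Result 1, this tuning is unavoidable. Any proposal to cure the theory at nonlinear order while keeping these linear equations must start from the backgrounds singled out by (11).

## Appendix

### A. The third connection

Let $\gamma=0$ and $d=-\beta\ne0$, and set $\hat H=4(H-\beta)$. If $\hat H=b=0$ on an interval, then (4) makes $H$ constant and (5) makes $Q$ constant, contradicting $u\ne0$. Thus $\hat H^2+b^2>0$ on a dense open set of times. On this set, define

$$D=\hat H\varpi-b\psi,\qquad Z=\hat HW-bY,\qquad\psi_\parallel=b\varpi+\hat H\psi,\qquad Y_\parallel=bW+\hat HY.$$

Assign order $k^{-1}$ to $D$, order $1$ to $Z,\psi_\parallel,v$, and order $k$ to $Y_\parallel,\Sigma$. Matter is counted as before.

By (17), (18) and (22), $\dot\psi=Y-\hat H\Sigma$ and $\dot\varpi=W-b\Sigma$, up to bounded multiples of $\psi,\varpi$ and terms of order $k^{-1}$. Hence $\dot D$ equals $Z$ plus a multiple of $\psi_\parallel$ at leading order. Equations (18)–(21) and $\dot e=\kappa v$ give

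$$3d\dot\Sigma=\kappa(\varpi-\psi-v)+O(k),\qquad\dot Y=-\kappa\psi+O(k),$$
$$\dot W=-\kappa\varpi-2\beta\dot v+O(k),\qquad6d\beta\,\dot v=-\kappa D+O(k).$$

The remainders are combinations of the variables with bounded coefficients. In particular $\dot Z=O(k)$. The six variables therefore obey an unconstrained system in which a time derivative raises the order by at most one. At leading order, $Z$ occurs only in $\dot D$.

In (27), substitute $Y_u=Y+6\beta\Sigma$, $L\simeq Y-W+3(H+\beta)\Sigma$ and $\nu-\alpha=W-(3H-\beta)\Sigma$. The terms $Y\wedge\Sigma$ and $W\wedge\Sigma$ cancel, and $W\wedge Y$ is proportional to $Z\wedge Y_\parallel$. So $\Omega$ has order $k$. At that order, $D$ enters only through

$$\tfrac r2\kappa\,\varpi\wedge\psi=\frac{r\kappa}{2(\hat H^2+b^2)}\,D\wedge\psi_\parallel.$$

Conservation of $\Omega$ makes the leading part of $\Omega(\mathbf X_1,\dot{\mathbf X}_2)$ symmetric. A shift $Z\to Z+Z_1$ consequently changes $\mathcal E$ by

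$$-\frac{r\kappa\,\psi_\parallel Z_1}{2(\hat H^2+b^2)},$$

with no quadratic term. The energy is unbounded below.

### B. Global solution of the Abel equation

Along a solution of (11), define

$$m=-\frac bH=x-\frac{x^2}3-\frac{2(s-\delta)}{3x},\qquad n=\frac{x'}x=x-m-3+s.$$

Since $M=0$, Eq. (30) becomes

$$P_0/H^3=4m'+6xm(2x-m)-12\delta,\qquad P_1/H^3=8m'-8(m+2)(m-\delta).\tag{32}$$

We first set $\delta=0$, and restore it in the last step. Then

$$m'=-\big[m+x(x-2)\big]n-\frac{2s'}{3x},\qquad\dot Q/H^3=2s(x^3+2s-6)-3x^3n-2s'.\tag{33}$$

**Existence.** Consider the set

$$I(s)=\big\{x\ge\tfrac85:\ n\ge0,\ s\le\tfrac56x(3-x)\big\}.$$

For $x\ge8/5$ and $s\le3/2$, the function $n=x^2/3+2s/(3x)-3+s$ increases in both arguments, and it is negative at $x=8/5$. The last inequality is saturated at a point $x\in(2,3)$, where $n=(3-x)(x/2-4/9)>0$. So $I(s)$ is a nonempty compact interval.

Its lower endpoint does not decrease in time, because $s'\le0$, while (11) gives $x'=0$ there. At its upper endpoint, (8) gives

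$$\big[s-\tfrac56x(3-x)\big]'\ge s\big(-\tfrac23x^2+\tfrac{47}{18}x-\tfrac53\big)>0.$$

The sign holds because the bracket is concave and equals $8/9$ at $x=2$ and $1/6$ at $x=3$.

By comparison, a solution lying in $I(s)$ at one time lies in it at all earlier times. The initial values at $t_*$ whose solutions stay in $I(s)$ up to time $t$ thus form nested nonempty compact sets. A point in their intersection gives a solution $x_0\in I(s)$ on all of $[t_*,\infty)$.

**Preliminary bounds.** We always have $m\le x-x^2/3\le3/4$. For $x\ge2$, put $X=3-x$. The definition of $I(s)$ gives

$$\tfrac54X\le s_-\equiv\frac{Xx(3+x)}{3x+2}\le s\le\tfrac56xX,\qquad m\ge X\big(\tfrac x3-\tfrac59\big),\qquad n\le X\big(\tfrac x2-\tfrac49\big)\le5m.$$

For $x\le2$, note that $n=0$ at $(x,s)=(2,5/4)$, so $s\ge5/4$. Write $m=m_0+(3-2s)/(3x)$, with $m_0=x-x^2/3-1/x$. This function is concave, and its endpoint values give $m_0\ge0.12$ on $[8/5,2]$. Hence $n\le x-8/5\le5m$.

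In both cases $0\le n\le5m$ and $m\ge2s/45$.

**Sign of $P_0$.** From (32), (33) and $s'\le0$,

$$P_0/H^3\ge m\min\big\{6x(2x-m),\ 40x-8x^2-(6x+20)m\big\}\ge14m.$$

**Sign of $P_1$.** The lower bound on $s'$ gives

$$-\frac{P_1}{8H^3}\ge\mathcal B\equiv m(m+2)+\big[m+x(x-2)\big]n-\frac{2s(3-2s)}{3x}.$$

For $x\ge2$,

$$\tfrac{3x}2\,\partial_s\mathcal B=x^3-\tfrac12x^2-3x-2+2s\ge x^3-\tfrac12x^2-\tfrac{11}2x+\tfrac{11}2>0.$$

It therefore suffices to take $s=s_-$, where $n=0$ and $m=X(x^2-2)/(3x+2)$. Dropping $m^2$ and using $3-2s_-\le(5x-9)/2$, we get

$$\mathcal B\ge\frac X{3x+2}\big(\tfrac13x^2-2x+5\big)\ge\frac{2X}{11}\ge\frac{4s}{55}.$$

For $x\le2$, dropping $m^2$ and $mn$ gives

$$\mathcal B\ge2m_0-\frac{(2s-2)(3-2s)}{3x}-x(2-x)\big(x-\tfrac85\big)\ge0.24-0.06-0.08=0.1.$$

**Sign of $\dot Q$.** At fixed $x$, the ratio $n/s$ increases with $s$, so $n/s\le3/5-8/(15x)$. For $x\ge2$, Eq. (33) then yields

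$$\frac{\dot Q}{sH^3}\ge\tfrac15x^3+\tfrac85x^2+4s-12\ge\tfrac15x^3+\tfrac85x^2-5x+3\ge1.$$

For $x\le2$, use $x^3+2s=3x(3-s+n)$ and $5/4\le s\le3/2$:

$$\dot Q/H^3\ge\tfrac{15}2\big(\tfrac32x-2\big)-\big(3x^3-\tfrac{15}2x\big)n\ge\tfrac{45}4x-15-9\big(x-\tfrac85\big)\ge3.$$

Along $x_0$, each of $P_0$, $-P_1$ and $\dot Q$ is therefore at least $c_0sH^3$, for an absolute constant $c_0>0$.

**Restoring $J$.** By (12), $|\delta|/s=JH/(Fa^3|\dot H|)$. Since $H$ decreases, $F\ge1$ and $a^3|\dot H|$ does not decrease, we have $|\delta|\le C_*Js$, where $C_*$ depends only on the data at $t_*$. Also $\delta'=\delta(s-3-\delta)=O(Js)$.

Put $x=x_0+y$. Equation (11) becomes

$$y'=\Lambda y+x_0y^2+\tfrac13y^3-\tfrac23\delta,\qquad\Lambda=x_0^2-3+s=n+\tfrac23x_0^2-\frac{2s}{3x_0}>1,$$

with $n$ evaluated on $x_0$. Writing $\mathcal N=\ln a$, we solve this through

$$y(\mathcal N)=-\int_{\mathcal N}^\infty\exp\Big(-\int_{\mathcal N}^{\mathcal N_1}\Lambda\Big)\big(x_0y^2+\tfrac13y^3-\tfrac23\delta\big)\,d\mathcal N_1.$$

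Because $s$ does not increase, the right side is a contraction of the ball $\sup|y|/s\le C_*J$ when $J$ is small. There is thus a solution with $x-x_0=O(Js)$ uniformly on $[t_*,\infty)$.

Finally, $P_0/H^3$, $P_1/H^3$ and $\dot Q/H^3$ are smooth functions of $(x,s,s',\delta,\delta')$, and these arguments stay in a compact set with $x>1$. Each function changes by $O(Js)$, which is less than $c_0s$ for small $J$. Hence $P_0>0>P_1$ and $\dot Q>0$ for all $t\ge t_*$.
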